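\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Nat}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\px}{\mathbb{P}_x}
\newcommand{\ex}{\mathbb{E}_x}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\intpo}{\int_{(0,\infty)}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}

\title[Conditioning a L\'evy process on its height]{Conditioning a L\'evy process on its height:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L\'evy process, height process, exploration process, Doob transform, submultiplicative functional}
\subjclass[2020]{Primary: 60G51, 60J80; Secondary: 60G44}

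\begin{document}

\begin{abstract}
Let $X$ be a spectrally positive L\'evy process which does not drift to $+\infty$. M.~Richard proved that if the height process of $X$ is forced to attain a level $a$ before $X$ hits $0$, then the law of $X$ converges, as $a\to\infty$, to a Doob transform by an explicit martingale of the exploration process.

We obtain this theorem from one application of the dominated convergence theorem. The dominating variable is a submultiplicative functional of $X$, which is integrable by the strong Markov property. The martingale property comes out as a consequence, and the same argument covers the compound Poisson and infinite variation cases. The convergence holds in total variation on bounded time intervals, and the $x\log x$ and second moment hypotheses of the compound Poisson case are not needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a spectrally positive L\'evy process $(X_t,t\geq0)$ which does not drift to $+\infty$, and its height process $(H_t,t\geq0)$ in the sense of \cite{DLG,LGLJ}. We write $\px$ for the law of $X$ started from $x>0$ and $(\F_t,t\geq0)$ for the usual augmentation of its filtration. The time $T_0:=\inf\{t\geq0;X_t=0\}$ is a.s.\ finite, and we put
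$$A_a:=\Big\{\sup_{s\leq T_0}H_s\geq a\Big\}.$$

There are several ways of keeping $X$ away from $0$. The classical one, studied by L.~Chaumont \cite{Chaumont} and by L.~Chaumont and R.~Doney \cite{CD}, is to require that $T_0$ exceed a large exponential time. In \cite{Richard}, M.~Richard conditions on $A_a$ instead. His main result identifies, for $\Theta\in\F_t$, the limit
\begin{equation}\label{limit}
\lim_{a\to\infty}\px(\Theta,\,t<T_0\mid A_a)=\frac1x\,\ex\big[M_{t\wedge T_0}\ind_\Theta\big],
\end{equation}
and states that $M_{\cdot\wedge T_0}$ is a martingale. Here $M_t$ is an exponential moment of the exploration measure at time $t$.

Conditioning on a large height has also been studied for trees, going back to H.~Kesten \cite{Kesten}. For Galton--Watson trees, the local limit is known to exist without extra moment assumptions; see R.~Abraham and J.-F.~Delmas \cite{AD14} and X.~He \cite{He}. In the continuous setting, A.~Lambert \cite{Lambert} treats branching processes, T.~Duquesne \cite{Duquesne} proves the weak convergence of the conditioned height process, and R.~Abraham and J.-F.~Delmas \cite{AD26} couple the conditioned L\'evy tree with its limit. These works describe a limiting tree or population rather than the density of the conditioned law on $\F_t$. We know of no proof of \eqref{limit} other than the one in \cite{Richard}.

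That proof separates three cases. If $X$ has finite variation and an infinite L\'evy measure, then $\px(A_a)=1$ and there is nothing to condition on. If $X$ is a compound Poisson process with drift, it uses splitting trees, the estimates of Yaglom and Kolmogorov, the records of the time-reversed process and a generator computation. If $X$ has infinite variation, it first shows that $M_{\cdot\wedge T_0}$ is a martingale, by passing twice to the limit in a family of martingales adapted from \cite{AD07}, with the help of two estimates on the ladder process. In the last two cases, one more estimate is needed to exclude that the height $a$ is reached before time $t$.

Here we work directly with the densities
\begin{equation}\label{density}
D^a_t:=\frac{\px(A_a\mid\F_t)}{\px(A_a)}.
\end{equation}
Their a.s.\ limit is easily found, and for this part (Lemma \ref{lemcond} and Step 1 below) we follow \cite{Richard}. The difficulty is to upgrade it to a limit in $L^1$. Our contribution is the bound
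\begin{equation}\label{bound}
D^a_t\leq C\,(1+S_t/x)\,C^{K_t},\qquad\text{where}\quad S_t:=\sup_{s\leq t}(X_s-X_0),\quad K_t:=\sup_{s\leq t}H_s,
\end{equation}
and where the constant $C$ does not depend on $a$. The bound is crude, but it also holds when the height $a$ has already been reached. Moreover, $S$ and $K$ are subadditive, so that the right-hand side is integrable by a short argument in the spirit of Khas'minskii's lemma \cite{Khas}. (Submultiplicativity is also the standard tool for moments of $X$ itself; see \cite{BKS}.) Since each $D^a$ is a martingale, so is the limit. None of the tools listed in the previous paragraph is required. Besides classical facts on L\'evy processes, we only use three basic properties of the height process from \cite{DLG}, recalled in Section \ref{secfacts}, on which \cite{Richard} relies as well.

Sections \ref{secFV} and \ref{secIV} state the theorem in finite and in infinite variation (Theorems 2.3 and 4.3 in the arXiv version of \cite{Richard}) and check that the height process has the same structure in both settings. Section \ref{secproof} contains the common proof.

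\section{Finite variation case}\label{secFV}

\subsection{Definitions and statement of result}
Let $\Lambda\neq0$ be a measure on $(0,\infty)$ with mass $b\leq\infty$ and first moment $m:=\intpo r\Lambda(\dif r)\leq1$. In this section, $X$ has drift $-1$ and L\'evy measure $\Lambda$, that is, $\mathbb E_0[e^{-\lambda X_t}]=e^{t\psi(\lambda)}$ with
$$\psi(\lambda)=\lambda-F(\lambda),\qquad F(\lambda):=\intpo(1-e^{-\lambda r})\Lambda(\dif r).$$
Throughout the paper, $I^t_s:=\inf_{[s,t]}X$, $I_t:=I^t_0$ and $X_{0-}:=X_0$.

\begin{defi}\label{defFV}
The height $H_t$ is the number of times $s\in[0,t]$ such that $X_{s-}<I^t_s$. If these times are $s_1<\dots<s_{H_t}$, we set $\rho^t_i:=I^t_{s_i}-X_{s_i-}$ and $\rho_0^t:=I_t$, and we define the measures
$$\tilde\rho_t:=\sum_{i=1}^{H_t}\rho_i^t\,\delta_i\quad(t\geq0),\qquad \rho_t:=I_t\,\delta_0+\tilde\rho_t\quad(t\leq T_0).$$
\end{defi}

\begin{thm}\label{thmFV}
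\begin{enumerate}[(i)]
\item Suppose that $b<\infty$ and let $M_t:=\sum_{i=0}^{H_t}\rho^t_i\,m^{-i}$. Then $(M_{t\wedge T_0},t\geq0)$ is a martingale under $\px$, and for every $t\geq0$ the convergence \eqref{limit} holds uniformly in $\Theta\in\F_t$. When $m=1$, $M$ coincides with $X$.
\item Suppose that $b=\infty$. Then $\sup_{0<s<T_0}H_s=\infty$, $\px$-a.s.
\end{enumerate}
\end{thm}

In \cite{Richard}, point (i) is proved under the further assumption that $\int r^2\Lambda(\dif r)<\infty$ if $m=1$, and that $\int_{[1,\infty)}r\log r\,\Lambda(\dif r)<\infty$ if $m<1$. A general drift $-d$ with $d\geq m$ reduces to the above by a linear time change, and $m^{-i}$ then becomes $(d/m)^i$.

\begin{proof}[Proof of Theorem \ref{thmFV}(ii)]
The jump times are a.s.\ dense. Start from $J_0:=(0,T_0)$. Given the open interval $J_{n-1}$, pick a jump time $r_n\in J_{n-1}$. By right-continuity, there is a non-empty interval $J_n=(r_n,u_n)\subset J_{n-1}$ such that $\inf_{[r_n,u_n]}X>X_{r_n-}$. For $t\in J_n$, all of $r_1,\dots,r_n$ are counted in $H_t$, so that $H_t\geq n$.
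\end{proof}

Point (i) is proved in Section \ref{secproof}.

\subsection{Properties of the height process}
The following notation serves in both cases. If $T$ is a bounded stopping time, we set $X'_s:=X_{T+s}-X_T$, and a prime marks any object built from $X'$. As $H$, $K$ and $S$ only depend on the increments of $X$, the triple $(H',K',S')$ is a copy of $(H,K,S)$ independent of $\F_T$. We also set
$$h_T(y):=\inf\{z\geq0;\ \tilde\rho_T((z,\infty))\leq y\},\qquad y\geq0.$$
This is the height that remains when a mass $y$ is removed from the top of $\tilde\rho_T$. Finally, the \emph{local time} of an excursion of $X-I$ away from $0$ is the value of $X_0-I$ during this excursion, and its \emph{height} is the maximum of $H$ over it.

\begin{prop}\label{propFV}
Suppose that $b<\infty$, and set $E:=\Nat=\{0,1,\dots\}$ and $\gamma:=-\log m$.
\begin{enumerate}[\rm(P1)]
\item The process $H$ is $E$-valued and right-continuous, starts from $0$, and attains its supremum on compact intervals. If $\tau:=\inf\{t\geq0;H_t\geq1\}$, then $\tau>0$ and $K_{t\wedge\tau}\leq1$ for all $t$. The measure $\tilde\rho_t$ has mass $X_t-I_t$ and is carried by $E\cap[0,H_t]$.
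\item For every bounded stopping time $T$, a.s.\ for all $s\geq0$,
$$H_{T+s}=h_T(-I'_s)+H'_s\leq H_T+H'_s.$$
\item The process $H$ vanishes outside the excursions of $X-I$. The pairs (local time, height) of these excursions form a Poisson point process with intensity $\dif y\otimes\nu$, where $v(a):=\nu([a,\infty))$ is positive and finite for $a>0$. In particular,
\begin{equation}\label{tail}
\px(A_a)=1-e^{-xv(a)},\qquad a>0.
\end{equation}
\item As $a\to\infty$, we have $v(a)\to0$ and $v(a-z)/v(a)\to e^{\gamma z}$ for every $z\in E$.
\end{enumerate}
\end{prop}

\begin{proof}
(P1) Only jump times are counted in $H$, and a jump at time $s$ is counted during an interval of the form $[s,d_s)$. Hence $H$ is a right-continuous step function whose upward jumps have size $1$. Since $X$ decreases between its jumps, $s\mapsto I^t_s$ is a step function. It goes from $I_t$ to $X_t$, and at time $s_i$ it jumps from $X_{s_i-}$ to $X_{s_i-}+\rho_i^t$. Thus $\tilde\rho_t$ has mass $X_t-I_t$ and
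\begin{equation}\label{telescope}
X_t-X_{s_i-}=\tilde\rho_t([i,\infty)),\qquad 1\leq i\leq H_t.
\end{equation}

(P2) Exactly $H'_s$ times of $(T,T+s]$ are counted in $H_{T+s}$. A time of $[0,T]$ is counted in $H_{T+s}$ if and only if it is one of the times $s_i$ counted in $H_T$ and $X_{s_i-}<X_T+I'_s$. By \eqref{telescope}, this inequality reads $\tilde\rho_T([i,\infty))>-I'_s$, and it holds for exactly $h_T(-I'_s)$ indices $i$.

(P3) and (P4) While $X=I$, we have $H=0$, the local time grows at unit speed, and an excursion begins with a jump of size $r$ at rate $\Lambda(\dif r)$. This excursion is a path of law $\mathbb P_r$ run until $T_0$, along which $H$ equals $1$ plus the height process of that path. The strong Markov property then gives the Poisson structure, hence \eqref{tail}. It also gives $v(a)=v(\lceil a\rceil)$, $v(1)=b$ and
$$v(n+1)=\intpo\Lambda(\dif r)\,\mathbb P_r(A_n)=F(v(n)),\qquad n\geq1.$$
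Since $F$ is continuous and $0<F(\lambda)<\lambda$ for $\lambda>0$, the sequence $v(n)$ is positive and decreases to $0$. Therefore $v(n+1)/v(n)\to F'(0)=m$.
\end{proof}

\section{Infinite variation case}\label{secIV}

\subsection{Definitions and main result}
The Laplace exponent of $X$ is now
$$\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\intpo(e^{-\lambda r}-1+\lambda r)\Lambda(\dif r),$$
with $\alpha,\beta\geq0$ and $\int(r\wedge r^2)\Lambda(\dif r)<\infty$. As in \cite{Richard}, we assume that
\begin{equation}\label{Grey}
\int_1^\infty\frac{\dif\lambda}{\psi(\lambda)}<\infty,
\end{equation}
which forces $X$ to have infinite variation. The following objects are constructed in \cite[Ch.~1]{DLG}.

\begin{defi}
The height process $H$ is the continuous process such that, for each $t\geq0$,
$$H_t=\lim_{\eps\to0}\frac1\eps\int_0^t\ind_{\{X_s<I^t_s+\eps\}}\,\dif s\quad\text{in probability.}$$
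The exploration measure $\tilde\rho_t$ is the image under $s\mapsto H_s$ of the Stieltjes measure $\dif_sI^t_s$ on $[0,t]$. For $t\leq T_0$, we set $\rho_t:=I_t\,\delta_0+\tilde\rho_t$.
\end{defi}

\begin{thm}\label{thmIV}
Assume \eqref{Grey} and let $M_t:=\int_{[0,H_t]}e^{\alpha z}\rho_t(\dif z)$. Then $(M_{t\wedge T_0},t\geq0)$ is a martingale under $\px$, and for every $t\geq0$ the convergence \eqref{limit} holds uniformly in $\Theta\in\F_t$. When $\alpha=0$, $M$ coincides with $X$.
\end{thm}

\subsection{Properties of the height process}\label{secfacts}
For a finite measure $\mu$ on $\R_+$ with compact support, let $H(\mu)$ be the maximum of its support, with $H(0):=0$. For $y\geq0$, define the measure $k_y\mu$ by $k_y\mu([0,z])=\mu([0,z])\wedge(\mu(\R_+)-y)^+$. Let $[\mu,\mu']$ be the sum of $\mu$ and of the translate of $\mu'$ by $H(\mu)$. We use the following results of T.~Duquesne and J.-F.~Le Gall, valid under \eqref{Grey}.
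\begin{enumerate}[(a)]
\item \cite[Lemma 1.2.2 and Thm 1.4.3]{DLG} Almost surely, $H$ is continuous and, for all $t\geq0$, $\tilde\rho_t$ has mass $X_t-I_t$ and $H_t=H(\tilde\rho_t)$.
\item \cite[Prop.~1.2.3 and its proof]{DLG} The strong Markov property of $\tilde\rho$ holds in the pathwise form: for a bounded stopping time $T$, a.s.\ for all $s\geq0$,
$$\tilde\rho_{T+s}=\big[k_{-I'_s}\tilde\rho_T,\ \tilde\rho'_s\big].$$
\item \cite[Section 1.2 and Cor.~1.4.2]{DLG} During an excursion of $X-I$, the process $H$ is a functional of this excursion alone. The excursions, indexed by $X_0-I$, form a Poisson point process whose characteristic measure $N$ satisfies $N(\sup H>a)=v(a)$, where
$$\int_{v(a)}^\infty\frac{\dif\lambda}{\psi(\lambda)}=a,\qquad a>0.$$
\end{enumerate}

\begin{prop}\label{propIV}
Under \eqref{Grey}, properties {\rm(P1)--(P4)} hold with $E:=\R_+$ and $\gamma:=\alpha$.
\end{prop}

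\begin{proof}
(P1) follows from (a). Since $H([\mu,\mu'])=H(\mu)+H(\mu')$ and $H(k_y\tilde\rho_T)=h_T(y)$, (P2) follows from (b). The function $v$ in (c) is continuous, so $N(\sup H\geq a)=v(a)$, and (P3) follows from (a) and (c). Finally, $v$ decreases to $0$ and $v'=-\psi(v)$, whence
$$\log\frac{v(a-z)}{v(a)}=\int_{a-z}^a\frac{\psi(v(u))}{v(u)}\,\dif u\ \underset{a\to\infty}\longrightarrow\ \psi'(0)\,z=\alpha z.\qedhere$$
\end{proof}

\section{Proof of Theorems \ref{thmFV}(i) and \ref{thmIV}}\label{secproof}

From now on, the two cases are treated together, using (P1)--(P4). In both of them, for $t\leq T_0$, the measure $\rho_t$ has mass $X_t$ and
$$M_t=\int e^{\gamma z}\rho_t(\dif z).$$
In particular $M_{T_0}=0$, and $M=X$ if $\gamma=0$. We need two lemmas. The first one is the branching property, as it is used in \cite{Richard}.

\begin{lem}\label{lemcond}
For $t\geq0$ and $a>0$, a.s.\ on the event $\{K_t<a\}$,
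$$\px(A_a\mid\F_t)=1-\exp\Big(-\int v(a-z)\,\rho_{t\wedge T_0}(\dif z)\Big).$$
\end{lem}

\begin{proof}
On $\{K_t<a,\,T_0\leq t\}$, both sides vanish. On $\{K_t<a,\,t<T_0\}$, we apply (P2) with $T=t$. The time $T_0-t$ is the first time at which $-I'$ reaches $X_t$, and $h_t\leq H_t<a$. So $A_a$ occurs if and only if $X'-I'$ has an excursion with local time $y<X_t$ and height at least $a-h_t(y)$. By (P3), given $\F_t$, the number of such excursions is a Poisson variable with mean $\int_0^{X_t}v(a-h_t(y))\,\dif y$. Now, for $z\geq0$, we have $h_t(y)>z$ if and only if $y<\rho_t((z,\infty))$. Hence $h_t$ maps the Lebesgue measure on $(0,X_t)$ to $\rho_t$, and the formula follows.
\end{proof}

\begin{lem}\label{lemint}
For all $C\geq1$ and $t\geq0$, the variable $W_t:=(1+S_t/x)\,C^{K_t}$ is integrable.
\end{lem}

\begin{proof}
The process $W$ is non-decreasing and at least $1$. For a bounded stopping time $T$, we have $S_{T+s}\leq S_T+S'_s$ and, by (P2), $K_{T+s}\leq K_T+K'_s$. Thus
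\begin{equation}\label{submult}
W_{T+s}\leq W_T\,W'_s,
\end{equation}
where $W'$ is a copy of $W$ independent of $\F_T$. In particular $\ex[W_{k\eps}]\leq\ex[W_\eps]^k$ for every integer $k\geq1$, and it is enough to find one $\eps>0$ such that $\ex[W_\eps]<\infty$.

The variable $Z:=C(1+S_1/x)$ is integrable. Indeed, $X$ is the sum of a drift, a square integrable martingale (to which Doob's inequality applies) and a compound Poisson process with integrable jumps. Since $\tau>0$ a.s., we can choose $\eps\in(0,1]$ such that $\ex[Z;\tau<\eps]\leq1/2$. Take $T:=\tau\wedge\eps$, so that $W_T\leq Z$ by (P1). For $n\geq1$, \eqref{submult} gives
$$W_\eps\wedge n\leq W_T+W_T\,\ind_{\{\tau<\eps\}}\,(W'_\eps\wedge n).$$
As $W_T\ind_{\{\tau<\eps\}}$ is $\F_T$-measurable, we get
$$\ex[W_\eps\wedge n]\leq\ex[Z]+\tfrac12\,\ex[W_\eps\wedge n].$$
Hence $\ex[W_\eps\wedge n]\leq2\,\ex[Z]$, and we let $n\to\infty$.
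\end{proof}

\begin{proof}[Proof of the theorems]
Fix $t\geq0$ and let $a\to\infty$ along any sequence. Set $p(a):=\px(A_a)$ for $a\in\R$. Then $p$ is positive and non-increasing, it equals $1$ on $(-\infty,0]$, and $p(a)\sim xv(a)$ by \eqref{tail}. Recall the definition \eqref{density} of $D^a_t$.

\medskip\noindent
\emph{Step 1: almost sure convergence.}
Since $K_t$ is finite, Lemma \ref{lemcond} applies for $a$ large. The finite measure $\rho_{t\wedge T_0}$ is carried by $E\cap[0,K_t]$. On this set, by (P4), the ratio $v(a-z)/v(a)$ tends to $e^{\gamma z}$, and it is bounded by $v(a-K_t)/v(a)$, which converges. Therefore
$$\frac1{v(a)}\int v(a-z)\,\rho_{t\wedge T_0}(\dif z)\longrightarrow M_{t\wedge T_0}.$$
As $v(a)\to0$, it follows that $D^a_t\to M_{t\wedge T_0}/x$ a.s.

\medskip\noindent
\emph{Step 2: domination.}
By (P4), $p(a-1)/p(a)\to e^\gamma$, so that $C:=\sup_{a\in\R}p(a-1)/p(a)$ is finite. By iteration and monotonicity,
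$$p(a-z)\leq C^{z+1}p(a),\qquad a\in\R,\ z\geq0.$$
Next, we claim that
$$\px(A_a\mid\F_t)\leq(1+S_t/x)\,p(a-K_t)\quad\text{a.s.}$$
On $\{K_t\geq a\}$, the right-hand side is at least $1$. On $\{K_t<a\}$, the integral in Lemma \ref{lemcond} is at most $(x+S_t)\,v(a-K_t)$, and we apply the inequality $1-e^{-cu}\leq c(1-e^{-u})$ with $c=1+S_t/x\geq1$ and $u=xv(a-K_t)$. The last two displays give $D^a_t\leq CW_t$, which is \eqref{bound}.

\medskip\noindent
\emph{Step 3: conclusion.}
By Lemma \ref{lemint} and dominated convergence,
\begin{equation}\label{L1}
D^a_t\longrightarrow M_{t\wedge T_0}/x\quad\text{in }L^1(\px),\text{ for every }t\geq0.
\end{equation}
Each process $(D^a_t,t\geq0)$ is a martingale, hence so is $(M_{t\wedge T_0},t\geq0)$. For $\Theta\in\F_t$, we have $\px(\Theta,\,t<T_0\mid A_a)=\ex[D^a_t;\Theta,\,t<T_0]$, while $M_{t\wedge T_0}$ vanishes on $\{T_0\leq t\}$. Thus
$$\sup_{\Theta\in\F_t}\Big|\px(\Theta,\,t<T_0\mid A_a)-\frac1x\ex\big[M_{t\wedge T_0}\ind_\Theta\big]\Big|\leq\ex\Big[\big|D^a_t-M_{t\wedge T_0}/x\big|\Big]\longrightarrow0.\qedhere$$
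\end{proof}

\begin{rem}
The formula $\px^\star(\Theta):=x^{-1}\ex[M_{t\wedge T_0}\ind_\Theta]$, $\Theta\in\F_t$, defines the conditioned law of \cite{Richard}. The martingale property shows that it is consistent in $t$ and has mass $1$, and $\px^\star(t<T_0)=1$. By \eqref{L1}, $\px(\,\cdot\mid A_a)$ converges to $\px^\star$ in total variation on each $\F_t$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AD07} R.~Abraham and J.-F.~Delmas. Feller property and infinitesimal generator of the exploration process. \emph{J. Theoret. Probab.}, 20:355--370, 2007.

\bibitem{AD14} R.~Abraham and J.-F.~Delmas. Local limits of conditioned Galton--Watson trees: the infinite spine case. \emph{Electron. J. Probab.}, 19(2):1--19, 2014.

\bibitem{AD26} R.~Abraham and J.-F.~Delmas. Coupling some conditioned L\'evy trees with the Kesten tree. arXiv:2607.01877, 2026.

\bibitem{BKS} D.~Berger, F.~K\"uhn and R.~L.~Schilling. L\'evy processes, generalized moments and uniform integrability. \emph{Probab. Math. Statist.}, 42(1):109--131, 2022.

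\bibitem{Chaumont} L.~Chaumont. Conditionings and path decompositions for L\'evy processes. \emph{Stochastic Process. Appl.}, 64:39--54, 1996.

\bibitem{CD} L.~Chaumont and R.~A.~Doney. On L\'evy processes conditioned to stay positive. \emph{Electron. J. Probab.}, 10:948--961, 2005.

\bibitem{Duquesne} T.~Duquesne. Continuum random trees and branching processes with immigration. \emph{Stochastic Process. Appl.}, 119:99--129, 2009.

\bibitem{DLG} T.~Duquesne and J.-F.~Le Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque}, 281, 2002.

\bibitem{He} X.~He. Local convergence of critical random trees and continuous-state branching processes. arXiv:1503.00951, 2015.

\bibitem{Kesten} H.~Kesten. Subdiffusive behavior of random walk on a random cluster. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 22:425--487, 1986.

\bibitem{Khas} R.~Z.~Khas'minskii. On positive solutions of the equation $\mathfrak Au+Vu=0$. \emph{Theory Probab. Appl.}, 4:309--318, 1959.

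\bibitem{Lambert} A.~Lambert. Quasi-stationary distributions and the continuous-state branching process conditioned to be never extinct. \emph{Electron. J. Probab.}, 12:420--446, 2007.

\bibitem{LGLJ} J.-F.~Le Gall and Y.~Le Jan. Branching processes in L\'evy processes: the exploration process. \emph{Ann. Probab.}, 26:213--252, 1998.

\bibitem{Richard} M.~Richard. L\'evy processes conditioned on having a large height process. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49(4):982--1013, 2013. arXiv:1106.2245.

\end{thebibliography}
\end{document}
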